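\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tp}{\mathsf p}
\DeclareMathOperator{\val}{val}

\title[Real twisted cubics]{The twisted cubics through a point and ten lines can all be real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 9864 twisted cubics which pass through a point and meet ten lines can all be real. The same holds for every count of twisted cubics meeting points and lines that involves at least one point. For twelve lines, we show that 79664 of the 80160 solutions can be real. The proofs use a floor decomposition relative to a hyperboloid.
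\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem is called \emph{maximal}, or \emph{fully real}, if some general real constraints make all its complex solutions real. Fulton asked how many solutions of such a problem can be real \cite[\S 7.2]{Ful}; see \cite{Sot03} for a survey. Maximality holds for the 3264 conics tangent to five conics \cite{RTV}, and for all Schubert problems on Grassmannians \cite{Vak06}.

Much less is known about rational curves of degree $d$ meeting linear subspaces of $\PP^n$. Sottile proved that these problems are maximal for $d=1$ \cite{Sot97}. Brugall\'e and Mikhalkin treated the 92 conics meeting eight lines in $\PP^3$ \cite{BM}, and Brugall\'e and Puignau then settled the whole case $d=2$ \cite{BP}. The latter paper poses the question for every degree. The only maximal problem of degree $d\ge3$ that it lists is that of the 12 rational plane cubics through eight points \cite[Proposition 4.7.3]{DK}.

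\bigskip
\noindent\emph{Results.}
We consider the first case in space, that of twisted cubics. Let $N_k$ be the number of twisted cubics in $\CC P^3$ which pass through $k$ general points and meet $12-2k$ general lines. These numbers are classical \cite{Sch}; see \cite{Vak00} for a modern computation.
\[
\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
N_k&80160&9864&1312&190&30&5&1
\end{array}
\]

\begin{theorem}\label{th:main}
Let $1\le k\le 6$. There exist $k$ real points and $12-2k$ real lines in general position such that all the $N_k$ twisted cubics meeting them are real.
\end{theorem}

We do not decide whether the remaining problem $k=0$ is maximal. Our construction falls short by 496 curves.

\begin{theorem}\label{th:twelve}
There exist twelve real lines in general position such that exactly $79664$ of the $80160$ twisted cubics meeting them are real.
\end{theorem}

\bigskip
\noindent\emph{Techniques.}
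The recursions of Caporaso--Harris and Vakil \cite{CH,Vak00}, and the floor diagrams of Brugall\'e and Mikhalkin \cite{BM}, move the constraints one after the other into a hyperplane. The curves break into \emph{floors}, joined by weighted edges. Undoing the degeneration at an edge of weight $w$ requires a $w$th root. Hence weights $w\ge 3$ always produce non-real curves, and weight $2$ imposes a sign condition, as in \cite{Mik}.

We replace the hyperplane by a hyperboloid $Q$, and move four lines into one ruling and the others into the opposite ruling. This has three advantages. Rational curves of degree at most 3 on $Q$ form linear systems, so no singular plane cubic has to be found. Sharing the lines between the two rulings excludes all but two kinds of weighted edges. Finally $Q$ separates $\RR P^3$, so the constraints can be kept on one side of it, apart from arbitrarily short segments. This makes the signs manageable.

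Specializing lines into a quadric goes back at least to Hartshorne and Hirschowitz \cite{HH}. Gathmann extended Vakil's recursion to hypersurfaces \cite{Gat}, and Brugall\'e developed floor diagrams relative to a plane conic \cite{Bru}. Koll\'ar \cite{Kol} and Brugall\'e--Georgieva \cite{BG} used pencils of quadrics to study real rational curves through points of $\PP^3$. The correspondence in Section \ref{sec:floors} follows the pattern of \cite{Vak00,Gat,BM}, and we prove the version that we need.

\bigskip
\noindent\emph{Organization.}
Section \ref{sec:quadric} sets up the degeneration. Section \ref{sec:floors} describes the limit curves and tells which of them deform to real cubics. Section \ref{sec:interp} contains elementary estimates on interpolation, which we use in Section \ref{sec:proofs} to prove both theorems. In Section \ref{sec:example} we recover the numbers 9864 and 1312 from the limit curves, and Section \ref{sec:remarks} discusses what is left open.

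\section{Twisted cubics and a hyperboloid}\label{sec:quadric}

\subsection{The hyperboloid}
Let $[1:x:y:z]$ be affine coordinates on $\PP^3$, let $h=z-xy$, and let $q$ be the corresponding quadratic form. The functions $x$ and $y$ identify $Q=\{q=0\}$ with $\PP^1\times\PP^1$. A line of $Q$ is \emph{vertical} if $x$ is constant on it, and \emph{horizontal} if $y$ is. The smooth conics of $Q$ are the graphs of M\"obius transformations. Its twisted cubics are the graphs $y=f(x)$ and $x=f(y)$ of rational functions of degree 2. The group $G=PGL_2\times PGL_2$ acts on $\PP^3$ with two orbits, $Q$ and its complement.

\begin{lemma}\label{lem:onto}
Let $\Phi$ be a quadruple of sections generating a line bundle $M$ on a nodal curve of genus $0$. Then the differential $dq_\Phi:H^0(M)^4\to H^0(M^2)$ is onto.
\end{lemma}

\begin{proof}
Since $q$ is non-degenerate, the Euler sequence identifies the kernel of the surjection $M^{\oplus4}\to M^2$ with the pull-back of $\Omega_{\PP^3}(2)$. This bundle is globally generated, so it has no $H^1$ on a curve of genus 0.
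\end{proof}

It follows that maps $\PP^1\to\PP^3$ of degree $d$ which meet $Q$ at $m$ points, with given multiplicities, form a smooth family of dimension $2d+m$. Maps of degree $d$ to $Q$ with $m$ marked points form a smooth family of dimension $2d-1+m$.

\subsection{Constraints close to the hyperboloid}
Put $r=12-k$. We number the constraints from $1$ to $r$, and call this number the \emph{level}. The \emph{type} of constraint $i$ is the $i$th letter of the word
\[
\ta^4\tb^8\quad(k=0),\qquad \ta^4\tb^4\tp\,\tb^2\quad(k=1),\qquad \ta^{6-k}\tb^{6-k}\tp^k\quad(k\ge2).
\]
For each $i$ we choose a real subvariety $\ell_i\subset Q$. It is a vertical line $x=x_i$ in type $\ta$, a horizontal line $y=y_i$ in type $\tb$, and a point $(x_i,y_i)$ in type $\tp$. On each line $\ell_i$ we choose two real points, its \emph{pivots}, and let $\sigma_i$ be the monic quadratic polynomial vanishing at them. In type $\tp$ we put $\sigma_i=1$.

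Let $n_i=2(r+1-i)$ for $1\le i\le r+1$. Let $\eta_i=c_it^{n_i}$, where $c_i>0$ and $t$ is a parameter. The constraint $L_i(t)$ is defined by
\begin{equation}\label{eq:L}
\begin{array}{lll}
x=x_i-\eta_iy, & h=\eta_i\sigma_i(y) &\text{in type }\ta,\\
y=y_i-\eta_ix, & h=\eta_i\sigma_i(x) &\text{in type }\tb,\\
(x,y)=(x_i,y_i),\quad & h=\eta_i &\text{in type }\tp.
\end{array}
\end{equation}
In the first two cases the quadratic terms cancel in $z=h+xy$, so $L_i(t)$ is a line.

All these data are taken generic. For $t=1$ the formulas \eqref{eq:L} give a dominant parametrization of configurations, so our configuration is general for all but finitely many $t$. Over the field of complex Puiseux series in $t$ there are therefore exactly $N_k$ twisted cubics meeting all the $L_i(t)$. We call them the \emph{solutions}. Each solution meets $Q$ at six distinct points, and meets each constraint at a single point, which is not on $Q$.

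\section{Floor curves}\label{sec:floors}

\begin{definition}\label{def:floor}
A \emph{floor curve} is a map of degree 3 from a nodal curve $C$ of genus 0 to $\PP^3$, contracting no component, with the following data.
\begin{enumerate}
\item A component is a \emph{floor} if it maps into $Q$, and a \emph{roof} otherwise. The floors have distinct \emph{levels} in $\{1,\dots,r\}$. The roofs have level $r+1$.
\item The nodes, called \emph{edges}, map to $Q$. Each edge $e$ joins two components of different levels, and has a positive integer \emph{weight} $w_e$.
\item There are six distinct smooth points, called \emph{ends}, which map to $Q$. Ends and edges are the \emph{special points}. On each component $F$, the divisor
\[
\sum(\text{ends of }F)+\sum_{e\text{ going down from }F}w_e\,e-\sum_{e\text{ going up from }F}w_e\,e
\]
has degree $2\deg F$. If $F$ is a roof, it is the pull-back of $Q$.
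\item For each constraint $i$ there is a point $m_i\in C$ mapping to $\ell_i$, of one of three kinds:
\begin{itemize}
\item a \emph{floor mark} is a non-special point of a floor of level $i$;
\item a \emph{pivot mark} is a non-special point of a floor of level $<i$, and maps to a pivot of $\ell_i$;
\item a \emph{special mark} is an end of a component of level $>i$, or an edge between levels $j<i<j'$.
\end{itemize}
Every floor carries a floor mark.
\end{enumerate}
The \emph{multiplicity} of $C$ is $\mu(C)=\prod_e w_e^{1+\#\{i\,:\,m_i=e\}}$. We say that $C$ is \emph{real} if each component, special point and mark is real.
\end{definition}

\begin{example}
Let $k=1$. Take a conic of $Q$ through one pivot of each of $\ell_8,\ell_{10},\ell_{11}$. Give it level 7, and put its ends on $\ell_1,\dots,\ell_6$. Join it by an edge of weight 2 to the vertical line through the point $\ell_9$, at level 9. This is a floor curve of multiplicity 2.
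\end{example}

\subsection{Limits of solutions}
The \emph{limit} of a solution is its limit at $t=0$ as a stable map, marked by its six points on $Q$.

\begin{proposition}\label{prop:limit}
The limit of every solution is naturally a floor curve. There are finitely many floor curves, and each is a non-degenerate solution of the incidence conditions in Definition \ref{def:floor}(4). All marks and special points lie in the affine chart. If $m_i$ is a floor mark or a special mark, then $\sigma_i(m_i)\ne0$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a solution with limit $C$. For a non-contracted component $F$, let $\nu(F)$ be the valuation of $\varphi^*q$ along $F$. It is positive exactly when $F$ maps into $Q$; let $f$ be the number of such floors. For now, the special points of $F$ are the nodes and marked points of $C$ lying on $F$. A \emph{junction} is a node between non-contracted components, or a maximal connected contracted subcurve meeting at least two of them.

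We count the parameters of the non-contracted components with their special points. The group $G$ moves each component independently, so the matching conditions at the junctions are transverse. A junction with $b\ge2$ branches adds $b$ special points. It imposes $2(b-1)$ conditions if it maps to $Q$, and $3(b-1)$ conditions otherwise. At most six special points are not in a junction. By the dimension formulas of Section \ref{sec:quadric}, the number of parameters is at most
\[
(6-f)+6=12-f.
\]
Equality forces the six marked points to lie on non-contracted components, and every junction to have two branches and map to $Q$. By stability, no component is then contracted.

The point where $\varphi$ meets $L_i(t)$ specializes to a point $m_i\in C$ which maps to $\ell_i$. By \eqref{eq:L}, the valuation of $q$ at this point is $n_i$, unless $m_i$ maps to a pivot, in which case it is larger. If $m_i$ is a non-special point of a non-contracted component $F$, this valuation equals $\nu(F)$. So one of the following holds:
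\begin{itemize}
\item $m_i$ is a non-special point of a floor $F$ with $\nu(F)=n_i$;
\item $m_i$ is a non-special point of a floor $F$ with $\nu(F)>n_i$, and maps to a pivot;
\item $m_i$ has the same image as a special point.
\end{itemize}
In the last two cases, the constraint imposes one condition if it is a line and two if it is a point. In the first case it imposes one condition fewer, and this happens at most once for each floor. Hence there are at least $12-f$ conditions.

Each $\ell_i$, with its pivots, is a general translate under $G$. By Kleiman's transversality theorem \cite{Kle} the conditions are transverse, so both inequalities are equalities. In particular each floor $F$ has a floor mark $m_i$ with $\nu(F)=n_i$, and we define its level to be $i$. The same transversality gives finiteness and non-degeneracy for all floor curves. It also excludes any further incidence with a pivot or with the boundary of the affine chart.

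Near a node $uv=\tau$, the section $\varphi^*q$ has no zero on the generic fiber. It is therefore a constant times a unit times $v^w$ for some integer $w$, and the values of $\nu$ on the two branches differ by $|w|\val\tau$. If $w=0$, both branches would be roofs, and $q$ would not vanish at the node. So $w\neq0$, and we take $|w|$ as the weight. The divisor in Definition \ref{def:floor}(3) is that of the leading term of $\varphi^*q$ on $F$. The inequalities on the levels of special marks follow from the local form of $\varphi^*q$.
\end{proof}

We often use two consequences. A floor curve admits no deformation. Moreover, by genericity, two different constraints never prescribe the same value of $x$, or the same value of $y$.

\begin{lemma}\label{lem:shape}
Let $C$ be a floor curve.
\begin{enumerate}
\item Every floor is embedded. A roof is either a line transverse to $Q$, or a twisted cubic through six prescribed points of $Q$.
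\item A floor of degree 1 has at most three ends.
\item One component, the \emph{root}, has no edge going up. Every other component has exactly one.
\item All weights are 1, except possibly for one edge of weight 2. Such an edge joins a root $U$, which is a floor of degree 1 without ends, to a floor $F$. Either $F$ is a conic with six ends, or $F$ is a line with three ends, joined to a lower line $F_0$ with three ends.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A multiple cover of a line of $Q$ can be deformed while keeping the images of its special points and marks. A roof is constrained only at its $m$ points on $Q$. Tangent lines have 3 parameters and their point of contact has 2. Roofs of degree 2 have $4+m$ parameters, and their $m\le4$ coplanar points of contact have fewer. So none of these occurs. If $C$ is a roof of degree 3, its six ends carry all twelve conditions.

(2) Suppose that a floor $F$ of degree 1 has at least four ends. The lowest component of $C$ has at least three ends, so it is $F$. Hence every constraint below $F$ marks an end. The ends and the floor mark of $F$ cannot slide along $F$.

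If $F$ is vertical, these points therefore carry at least five constraints of type $\tb$ or $\tp$, of which at most one is a point. So $k\le2$, and the four constraints of type $\ta$ are below $F$. At most one of them marks an end of $F$, and each of the other ends carries at most one. Since there are at most two other ends, this is impossible.

If $F$ is horizontal, the five constraints must be four of type $\ta$ and a point, and the point is the floor mark. Then four constraints of type $\tb$ are below $F$, which is impossible for the same reason.

(3) A component with two edges going up would be a line with at least four ends.

(4) If the part of $C$ below an edge of weight $w$ has degree $d$, it has $2d+w$ ends. For $d=1$ we get $w=1$ by (2). For $d=2$ we get $w\le 2$, and if $w=2$ this part contains all six ends.
\end{proof}

\subsection{Real deformations}
Let $C$ be a real floor curve with an edge $e$ of weight 2. Let $F$ be the floor below $e$, and let $m$ be its floor mark. Put $\theta=x$ if $F$ is a horizontal line, and $\theta=y$ otherwise. The \emph{sign} of $C$ is the sign of
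\begin{equation}\label{eq:sign}
\prod_{s}\frac{\theta(e)-\theta(s)}{\theta(m)-\theta(s)},
\end{equation}
where $s$ runs over the four or six special points of $F$ other than $e$. A real floor curve with no edge of weight 2 has positive sign.

\begin{theorem}\label{th:glue}
Every floor curve $C$ is the limit of exactly $\mu(C)$ solutions, and they are given by convergent power series in $t$. Suppose that $C$ is real and that $\sigma_i(m_i)>0$ for all floor marks and special marks. Then these solutions are all real if the sign of $C$ is positive, and none of them is real if it is negative.
\end{theorem}

\begin{proof}
\emph{Coordinates.} Label the ends. The space $\overline M_{0,6}(\PP^3,3)$ of stable maps is smooth near $C$ \cite{FP}. Write the universal curve near an edge $e$ as $uv=\tau_e$, where $v$ is the coordinate on the upper branch. Let $D_e$ be the divisor formed by the parts below $e$ of the fibers over $\tau_e=0$. Comparing degrees on components shows that $\varphi^*\OO(2)$ has a section $S$ with divisor $\sum(\text{ends})+\sum w_eD_e$. Put
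\[
Z=\{(\varphi,\lambda)\ :\ \varphi^*q=\lambda S\}.
\]
At $C$, we have $\lambda=0$ if the root is a floor, and $\lambda\ne0$ if it is a roof.

By Lemma \ref{lem:onto}, the equation $q(\Phi)=\lambda S$ defines a space which is smooth over the deformations of the pointed curve and of $\lambda$. Rescaling $\Phi$ and reparametrizing the curve only multiply $\lambda$ and the $\tau_e$ by units. Hence $Z$ is smooth, and the $\tau_e$, together with $\lambda$ if the root is a floor, are part of a system of local coordinates. Their common zero locus is the space of curves with the same components and special points as $C$, which was used in Proposition \ref{prop:limit}. Let $\zeta$ denote the remaining coordinates. If $C$ is real, we make all these choices real.

For a component $F$ put $\lambda_F=\lambda\prod\tau_e^{w_e}$, the product being over the edges between $F$ and the root. Near a non-special point of $F$ in the affine chart, $h$ equals $\lambda_F$ times a unit. The restriction of this unit to $F$ is a rational function $h_F$. Near an end of $F$, or an edge going down from $F$, the function $h$ equals $\lambda_Fv^w$ times a unit. Here $v$ is the local coordinate, and $w=1$ for an end.

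\emph{Equations.} We add one unknown for each constraint, namely the point of the source which maps to it. For a special mark this unknown is the value $v_i$ of the coordinate $v$. Substitute
\[
\tau_e=t^{(n_j-n_{j'})/w_e}\,\hat\tau_e,\qquad v_i=t^{(n_i-n_{j'})/w}\,\hat v_i,\qquad \lambda_F=t^{n_j}\hat\lambda_F .
\]
In the first formula $j<j'$ are the levels joined by $e$. In the second, $j'$ is the level of the upper component containing $m_i$. In the third, $j$ is the level of $F$. All exponents are integers. By the proof of Proposition \ref{prop:limit}, the new variables have valuation zero for every solution with limit $C$.

In \eqref{eq:L}, divide the equation for $h$ by $t^{n_i}$. The resulting system is analytic in $t$ and in the unknowns. At $t=0$ it splits into two groups. The first consists of the incidence conditions of Definition \ref{def:floor}(4). It involves only $\zeta$ and the positions of the non-special marks, and $C$ is a non-degenerate solution. The second group is
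\begin{align}
\hat\lambda_F\,h_F(m_j)&=c_j\sigma_j(m_j)&&\text{for each floor $F$, of level $j$},\label{eq:floor}\\
\hat\lambda_{F'}\,\gamma\,\hat v_i^{\,w}&=c_i\sigma_i(m_i)&&\text{for each special mark $m_i$},\label{eq:special}
\end{align}
where $F'$ is the upper component containing $m_i$ and $h_{F'}=\gamma v^w+\cdots$.

Equations \eqref{eq:floor} determine every $\hat\lambda_F$, and hence every $\hat\tau_e^{w_e}$. Equations \eqref{eq:special} then determine every $\hat v_i^{\,w}$. All these values are nonzero, so there are $\mu(C)$ solutions at $t=0$, all non-degenerate. By the implicit function theorem each extends uniquely, as a convergent power series in $t$. These extensions are distinct cubics, since a solution meets each constraint only once. If $C$ is real, uniqueness shows that an extension is real exactly when its initial values are.

\emph{Signs.} If all weights are 1, the initial values are real. Otherwise let $e$, $F$ and $U$ be as in Lemma \ref{lem:shape}(4). On the line $U$, the function $h_U$ is a quadratic polynomial with a double root at $e$. By \eqref{eq:floor} we have $\hat\lambda_Uh_U\ge0$, so $\hat\lambda_U\gamma>0$. Hence \eqref{eq:special} has real roots for each mark at $e$.

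On the lower branch we have $h_F=\gamma u^{-2}+\cdots$, and $\hat\lambda_F=\hat\lambda_U\hat\tau_e^2$. By \eqref{eq:floor}, the number $\hat\tau_e$ is real exactly when $h_F(m)$ has the sign of $\gamma$, which is the sign of $h_F$ near $e$. Finally,
\[
h_F=\text{const}\cdot\frac{\prod_s(\theta-\theta(s))}{(\theta-\theta(e))^2\,D(\theta)^2},
\]
where $D=1$ for a line, and $D$ is the denominator of $x$ as a function of $y$ for a conic. So the condition is that \eqref{eq:sign} is positive.
\end{proof}

\section{Interpolation through stretched points}\label{sec:interp}

\begin{lemma}\label{lem:interp}
Fix distinct points $X_1,\dots,X_5\in\RR P^1$. Let $Y_1,\dots,Y_5>0$ vary so that all the ratios $Y_{i+1}/Y_i$ tend to infinity.
\begin{enumerate}
\item If $g$ is the M\"obius transformation with $g(X_i)=Y_i$ for $i\le3$, then $g/Y_2$ converges to the M\"obius transformation $\rho$ which sends $X_1,X_2,X_3$ to $0,1,\infty$.
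\item Let $y=f(x)$ be the cubic through the five points $(X_i,Y_i)$. If $Y/Y_3$ tends to $0$ or $\infty$, then $f=Y$ eventually has two distinct real roots.
\item Let $x=f(y)$ be the cubic through the five points $(X_i,Y_i)$, where the $X_i$ are finite and nonzero. Then $f$ eventually has two distinct real zeros.
\item The conclusion of (3) also holds if we replace $X_4$ and $X_5$ by $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2), the function $f/Y_3$ converges to the function with zeros $X_1,X_2$, poles $X_4,X_5$, and value 1 at $X_3$. The two roots therefore converge to two distinct real points.

For (3), write $f=N/D$ with $N=a_0+a_1y+a_2y^2$. Up to sign, the $a_j$ are maximal minors of the matrix with rows $(1,Y_i,Y_i^2,X_i,X_iY_i,X_iY_i^2)$. Keeping the dominant terms gives
\[
a_1\sim\pm(X_1-X_2)X_3(X_4-X_5)\,Y_3Y_4^2Y_5^2,
\]
while $a_0=O(Y_2Y_3Y_4^2Y_5^2)$ and $a_2=O(Y_3Y_4Y_5^2)$. So $a_0a_2/a_1^2=O(Y_2/Y_4)$ tends to 0.

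For (4), take $D=(1-y/Y_4)(1-y/Y_5)$, so that $N(Y_i)\to X_i$ for $i\le3$. Newton's interpolation formula gives $a_0=O(1)$, $a_1\sim(X_2-X_1)/Y_2$ and $a_2=O(1/(Y_2Y_3))$. Again $a_0a_2/a_1^2$ tends to 0.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:twelve}}\label{sec:proofs}

\subsection{The configuration}
We attach to each constraint a \emph{base point} $(x_i,y_i)\in\ell_i$. We make the following choices in order, each one generic.
\begin{enumerate}
\item For types $\tb$ and $\tp$, choose $x_i>0$ increasing with $i$. For type $\ta$, choose real numbers $A_i$.
\item Choose $R$ large, and $y_i\in[R^i,2R^i]$ for all $i$.
\item Choose $\varepsilon>0$ small, and put $x_i=\varepsilon A_i$ for type $\ta$.
\item On each line, choose both pivots very close to the base point.
\end{enumerate}
Thus all estimates below are made by letting first $\varepsilon\to0$ and then $R\to\infty$.

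A floor curve uses at most one pivot of each line. So the transversality in Proposition \ref{prop:limit} still holds when both pivots are replaced by the base point, and then floor marks and special marks avoid the base points of the lines. The actual floor curves are small deformations of those obtained in this way. Hence $\sigma_i(m_i)>0$ for all floor marks and special marks, and we may compute as if the pivots were at the base points.

Let $F$ be a floor of degree 2 or 3. It has at most one edge. A coordinate of a mark or special point of $F$ is \emph{prescribed} if it is fixed by the marks at that point, or by the marks on the other component. Each of these points has a prescribed coordinate, since otherwise it could slide along $F$. We call it an \emph{anchor} if both coordinates are prescribed. Only anchors impose conditions on the image of $F$, so a conic has three anchors and a cubic has five. They determine $F$ once its bidegree is given. We denote them by $P_1,P_2,\dots$ in order of increasing $y$.

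An end marked by two lines is an anchor, which we call a \emph{crossing}. Let $\kappa$ be the number of crossings on $F$.

\begin{proposition}\label{prop:real}
All floor curves are real.
\end{proposition}

\begin{proof}
Suppose first that there is no cubic floor. A conic floor is determined by its anchors, and a point on it is determined by one coordinate. A floor of degree 1 is determined by one coordinate, and a roof by its special points. So the distribution of the marks and the choice of pivots determine the floor curve uniquely, and it is real.

Now let $C$ be a cubic floor. Its anchors are real, so its image is real. We must show that it has only real points on each line $\ell_i$ which marks a point other than an anchor.

\emph{Cubics $y=f(x)$.} Only horizontal lines $\ell_i$ matter. If $\kappa\le1$, the anchors have distinct abscissas in the limit $\varepsilon\to0$, and Lemma \ref{lem:interp}(2) applies. If $\kappa=4$, it applies in the coordinate $X=x/\varepsilon$.

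If $\kappa=2$, the limit of $C$ meets the line $x=0$ twice. It is therefore the union of this line and the conic through the other three anchors. If $\kappa=3$, the limit in the coordinate $X$ is likewise the union of the line $X=\infty$ and the conic through the crossings. In both cases the limit does not depend on $y_i$, so $\ell_i$ meets it at two distinct real points.

\emph{Cubics $x=f(y)$.} Only vertical lines $\ell_i$ matter, so we may assume $\kappa\le3$. These lines converge to $x=0$. If $\kappa=0$, Lemma \ref{lem:interp}(3) applies. If $\kappa=1$, the limit of $C$ passes through five general points, and meets $x=0$ transversally at the limit of the crossing. If $\kappa=2$, the limit meets $x=0$ at the limits of the two crossings. It does not contain this line, since two horizontal lines cannot pass through the other three anchors.

Let $\kappa=3$. The crossings are then $P_1,P_2,P_3$. Indeed, another anchor can be lower than a crossing only if $k=1$ and $C$ has level 11, and in that case nine lines mark five ends, so $\kappa=4$. We conclude by Lemma \ref{lem:interp}(4), applied in the coordinate $X-A_i$.
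\end{proof}

\subsection{The signs}
Let $C$ have an edge $e$ of weight 2. We use the notation of Lemma \ref{lem:shape}(4). Let $j$ be the level of $F$, and $m$ its floor mark. Every end carries a mark, so $j\ge7$, and constraint $j$ has type $\tb$ or $\tp$. Any constraint prescribing a coordinate of $e$ through a mark on $e$ or on $U$ has level greater than $j$.

\begin{lemma}\label{lem:line}
Suppose that $F$ is a line. If $k\ge1$, the sign of $C$ is positive. If $k=0$, the floor curves of this kind with negative sign have total multiplicity $80$.
\end{lemma}

\begin{proof}
The six ends and the floor mark of $F_0$ use constraints below $F$, so $j\ge8$. The value $\theta(e)$ is prescribed by a constraint $i>j$. Each of the three ends $s$ of $F$ satisfies $\theta(s)<\theta(m)<\theta(e)$. At the edge between $F$ and $F_0$, the value of $\theta$ is prescribed by some constraint $l$. So the sign is negative exactly when $j<l<i$. In that case $m_l$ is a pivot mark on $F_0$, and $l\ge9$ has type $\tb$. This is impossible for $k\ge2$.

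If $k=1$, then $l=10$ and $i=11$. The mark $m_{11}$ is not at $e$, since $U$ has level at most 11. It is not the floor mark of $U$, since a floor mark of type $\tb$ prescribes nothing on $e$. So it is a pivot mark on $U$, and $U$ has level 9. But no line of $Q$ passes through both $\ell_9$ and a pivot of $\ell_{11}$.

Let $k=0$. The floors $F$ and $U$ have marks of type $\tb$, so they are vertical, and they use at least five constraints of type $\tb$. Hence $F_0$ is horizontal and uses the four constraints of type $\ta$. The mark $m_i$ is at $e$, so $U$ has some level $j'>i$. The common abscissa of $F$ and $U$ is prescribed by a pivot mark $m_{l'}$ with $l'>j$. Therefore $j=8$ and $\{l,i,j',l'\}=\{9,10,11,12\}$, with $l<i<j'$. There are four choices of $l'$. The mark $m_{l'}$ lies on $F$, except that for $l'=12$ it may also lie on $U$. There are four choices of pivots, and $\mu(C)=4$. The total is $5\cdot4\cdot4=80$.
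\end{proof}

\begin{lemma}\label{lem:conic}
Suppose that $F$ is a conic. If $k\ge1$, the sign of $C$ is positive. If $k=0$, the floor curves of this kind with negative sign have total multiplicity $416$.
\end{lemma}

\begin{proof}
All constraints below $F$ mark ends of $F$, and $y(m)=y_j\ge R^j$. Call an end \emph{plain} if its only mark has type $\ta$. Every other end satisfies $0<y\le2R^{j-1}$. If $y(e)$ is prescribed, then $y(e)\ge R^{j+1}$.

Suppose that a point constraint marks an end. Then $k\ne1$: otherwise eight lines would mark the other five ends, giving three crossings and a fourth anchor. So $k\ge2$, the floor mark is also a point constraint, and $\kappa\le1$.

\emph{Case $\kappa\le1$.} As $\varepsilon\to0$, the floor converges to a smooth conic, and all plain ends converge to its point on $x=0$. If $\kappa=1$, this point is the limit of the crossing, and satisfies $0<y\le2R^{j-1}$.

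If $\kappa=0$, this point differs from the limits of $m$ and $e$, by genericity. We claim that the number of plain ends is even, so that together they contribute a positive factor to \eqref{eq:sign}. It could be odd only for $k=3$ or $k=5$. For $k=5$ there are seven constraints, and none is left for $U$. For $k=3$ we would have $j=7$, and both points $\ell_8$ and $\ell_9$ would lie on $U$.

In both situations an even number of ends remain to be considered, all with $0<y\le2R^{j-1}$. So it is enough to show that $y(e)<0$ or $y(e)>2R^{j-1}$. This is clear if $y(e)$ is prescribed. Otherwise Lemma \ref{lem:interp}(1) gives $y(e)\sim\rho(x(e))\,y(P_2)$, with $\rho(x(e))\ne0,\infty$. We are done if $y(P_2)\ge R^j$. If not, then $P_1$ and $P_2$ are ends, and one of them is a point constraint. Hence $k\ge2$, and $P_2$, $P_3=m$ and $x(e)$ come from point constraints of increasing levels. So $x(P_1)<x(P_2)<x(P_3)<x(e)$, which gives $\rho(x(e))<0$.

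\emph{Case $\kappa\ge2$.} Now $P_1$ and $P_2$ are crossings. In the coordinate $X=x/\varepsilon$ the floor converges to a smooth conic $y=g(X)$. By Lemma \ref{lem:interp}(1), a plain end has ordinate $g(A_i)=O(R^{j-1})$ in the limit. If $y(e)$ is prescribed, all six factors of \eqref{eq:sign} are therefore positive. Otherwise $X(e)\to\infty$ and $y(e)\to g(\infty)$. For $\kappa=2$ we have $g(\infty)=y(P_3)\ge R^j$, and again all factors are positive.

There remains the case where $\kappa=3$ and only $x(e)$ is prescribed. Nine lines mark the ends, so $k=0$ and $j=10$. The floor $U$ has level 11 and passes through one of the two pivots of $\ell_{12}$, and $\mu(C)=2$. The conic is determined by three of the lines $\ell_5,\dots,\ell_9$ and by an ordering $(X_1,X_2,X_3,A)$ of the four numbers $A_i$. Here $X_i=X(P_i)$, and $A$ belongs to the plain end. The sign is that of
\[
\bigl(\rho(\infty)-\rho(A)\bigr)\prod_{i=5}^9\bigl(\rho(\infty)\,y(P_2)-y_i\bigr).
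\]
Let $n$ be the number of $i\in\{5,\dots,9\}$ with $y_i>y(P_2)$. The product over $i$ has sign $-1$, $(-1)^{n+1}$ or $(-1)^n$, according to whether $\rho(\infty)$ lies in $(-\infty,0)$, $(0,1)$ or $(1,\infty)$.

The 24 orderings give each of the 12 unoriented cyclic orders of $X_1,X_2,X_3,A,\infty$ twice. These correspond to the three intervals for $\rho(\infty)$, and to the four intervals for $\rho(A)$ cut out by $0$, $1$ and $\rho(\infty)$. In the three cases, the number of these four intervals which lie to the left of $\rho(\infty)$ is 1, 2 and 3. Hence the sign is negative for $2(1+2+1)=8$ orderings if $n$ is even, and for $2(1+2+3)=12$ orderings if $n$ is odd. Four of the ten triples of lines have $n$ even, and six have $n$ odd. The total multiplicity is $(4\cdot8+6\cdot12)\cdot2\cdot2=416$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $k\ge1$. By Proposition \ref{prop:limit}, each of the $N_k$ solutions converges to a floor curve. This floor curve is real by Proposition \ref{prop:real}, and has positive sign by Lemmas \ref{lem:line} and \ref{lem:conic}. By Theorem \ref{th:glue}, every solution is a convergent power series with real coefficients. For small $t>0$ the constraints $L_i(t)$ are real and general, and these series give $N_k$ distinct real twisted cubics meeting them. \qed

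\subsection{Proof of Theorem \ref{th:twelve}}
For $k=0$ the same argument shows that exactly $80+416=496$ solutions are not real. For small $t>0$ this leaves $80160-496=79664$ real twisted cubics. \qed

\section{Example}\label{sec:example}

The proofs above do not require a list of all floor curves. As a check on Section \ref{sec:floors}, Table \ref{tab} gives their total multiplicities for $k=1$ and $k=2$.

\begin{table}[h]
\[
\begin{array}{|l|r|r|}
\hline
\text{Shape}&k=1&k=2\\ \hline
\text{cubic roof}&0&24\\
\text{cubic floor}&4056&384\\
\text{line below a conic}&96&0\\
\text{conic below a line, weight 1}&4336&544\\
\text{conic below a line, weight 2}&1040&288\\
\text{three lines, weights 1 and 1}&208&24\\
\text{three lines, weights 1 and 2}&128&48\\ \hline
\text{Total}&9864&1312\\ \hline
\end{array}
\]
\caption{Floor curves counted with multiplicity.}\label{tab}
\end{table}

We explain two entries for $k=1$. A cubic floor has level 9, 10 or 11. It then has 2, 3 or 4 crossings, which can be chosen in 72, 96 or 120 ways, and there are 4, 2 or 1 choices of pivots. We must also choose the bidegree, and one intersection point with each remaining line. This gives
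\[
72\cdot4\cdot(4+4)+96\cdot2\cdot(4+2)+120\cdot(4+1)=4056.
\]

A conic below an edge of weight 2 has level 7, 8 or 9, and its crossings can be chosen in 1, 12 or 72 ways. At level 7, the point $\ell_9$ is either the floor mark of $U$ or a mark on the edge, and these cases contribute 48 and 32. At level 8 they contribute 16 each. At level 9, either $\ell_{10}$ marks the edge or $U$ passes through a pivot of $\ell_{11}$, and each case contributes 4. The total is $80+12\cdot32+72\cdot8=1040$.

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The maximality of the problem of twelve lines remains open. The two families with negative sign both disappear when the ninth and tenth lines are replaced by a point. It would be interesting to find another way of specializing the last four lines that avoids them.

\item Proposition \ref{prop:limit} uses the degree of the curves only in the count of parameters. Lemma \ref{lem:shape} is special to cubics. In higher degree one must also deal with larger weights, and with singular rational curves on $Q$.

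\item The theorems of \cite{Sot97,BP} hold in every $\PP^n$. An extension of Theorem \ref{th:main} to $n\ge4$ would require control of rational cubics on quadrics of higher dimension, which no longer form linear systems.
\end{itemize}

\end{document}
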